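\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bfI}{\mathbf I}
\newcommand{\bfJ}{\mathbf J}
\newcommand{\bfK}{\mathbf K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
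\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Optimal Band Rules for a Market Stability Reserve\\ with General Mean-Field Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A\"id, Cannerozzi and Ferrari modelled a carbon market stability reserve as a stationary mean-field singular control problem. They proved that a band rule is optimal for two Ornstein--Uhlenbeck regimes and a quadratic objective. We prove this for any finite number of regimes, for Lipschitz coefficients without mean reversion, and for coercive objectives that depend on the whole stationary law and need not be convex in it. The only shape condition is that the marginal cost, corrected by the drift, is convex in the state. This condition is sharp: every regime that violates it can be combined with two regimes that satisfy it so that no band rule is optimal. Without the condition an optimal control still exists, and the value is the minimum of an explicit total-variation functional. For the original model we also determine the possible orderings of the four thresholds. Exactly three of the four strict configurations occur, and the two regimes never have the same band.
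\end{abstract}

\noindent\textbf{AMS 2020}: 93E20; 49N80; 49J45; 91B76. \qquad \textbf{JEL}: C61; Q58.

\tableofcontents

\section{Introduction}

The Market Stability Reserve (MSR) of the European emissions trading system is a band rule. Allowances are taken off the market when the number in circulation is above one threshold, and they are returned when it is below another. A regulator knows neither the dynamics of the market nor the right objective with precision. It therefore matters whether band rules are optimal in a few special models or in a wide class of them.

A\"id, Cannerozzi and Ferrari \cite{ACF} gave an optimality result for such a rule. In their model the allowance balance is an Ornstein--Uhlenbeck process whose rate of mean reversion switches between two values $\delta_1>\delta_2>0$. Interventions have proportional costs, and the running cost is a jointly convex quadratic function of the balance and of its stationary mean. Their main theorem states that reflection in a regime-dependent band is optimal. They leave the relative position of the two bands to numerical computation.

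Mathematically, this is a stationary mean-field control problem with singular controls. Versions with one regime and interaction through the mean are solved in \cite{CF,Can}. General dependence on the law is treated in \cite{AmCF}, on a finite horizon and under convexity assumptions. Dianetti, Ferrari and Tzouanas \cite{DFT} study an ergodic mean-field game with finitely many regimes and a scalar interaction, assuming smooth coefficients and a drift $b$ with $b_x\le -c<0$. Verification theorems for ergodic problems with a diffusive factor are given in \cite{CCF}. In \cite{ACF,CCF,Can,DFT} the thresholds come from a Dynkin game in which $-b_x$ acts as a discount rate. With one regime and no interaction, barrier rules are known to be optimal under conditions much weaker than convexity; see \cite{KXYZ} and, for necessary and sufficient conditions in a one-sided problem, \cite{Saa}.

We use the stationary law itself as the decision variable. In one space dimension this law determines how much intervention is needed at each level and in each regime, so the problem becomes a deterministic minimization of total-variation type. This is an explicit form of the linear programming approach of Kurtz and Stockbridge \cite{KS}, which Cohen and Sun \cite{CS} used to obtain optimal relaxed controls and equilibria. A similar reduction for regular mean-field controls appears in \cite{ADRU}. As for potential mean-field games \cite{LL,Can}, a minimizer also solves a linearized, or frozen, problem. We solve the frozen problem through a system of ordinary differential equations on the whole line, in which no free boundary appears. No stopping game is needed, and hence no mean reversion.

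There are three sets of results. First, Theorem~\ref{thm:main} extends \cite[Theorem 2.1]{ACF} to any finite number of regimes, to nonlinear drifts and volatilities, to regime-dependent intervention costs, and to non-convex functionals of the whole stationary law. The band rule is optimal also against controls that have no stationary law, and every limiting occupation measure of every optimal control comes from a band rule.

Second, we examine the one shape condition in that theorem, namely convexity in the state variable. It is not needed for the existence of an optimal control (Theorem~\ref{thm:existence}). It is needed for the band structure: a regime satisfies it if and only if band rules remain optimal whenever that regime is combined with regimes that satisfy it (Theorem~\ref{thm:sharp}). In particular, the unimodality conditions of the one-regime theory do not suffice under regime switching.

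Third, we return to the model of \cite{ACF}. The optimal policy is unique among all controls in a quantitative mean-square sense (Proposition~\ref{prop:quadratic}). The band of the regime with faster depletion is never contained in the other band, and the three remaining strict configurations all occur (Theorem~\ref{thm:order}).

Section~\ref{sec:model} presents the model and the main theorems, and Section~\ref{sec:economic} applies them to the quadratic objective. Section~\ref{sec:analysis} derives the optimality results from a few intermediate statements. The appendices prove these statements, the sharpness theorem, and the results of Section~\ref{sec:economic}.

\section{Model and main results}\label{sec:model}

\subsection{Allowance balance, regimes, and interventions}

Let $(\Omega,\mathcal F,\mathbb F,\P)$ satisfy the usual conditions. It carries an $\mathbb F$-Brownian motion $W$ and an independent $\mathbb F$-Markov chain $\varepsilon$ on $\cE=\{1,\dots,N\}$. The generator $Q=(q_{ij})$ is irreducible, with invariant law $\pi$. In regime $i$ the drift is $b_i$, the volatility is $\sigma_i$, and the unit costs of a release and of a withdrawal are $K_+(i)$ and $K_-(i)$.

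\begin{assumption}[Dynamics and intervention costs]\label{ass:dyn}
For each $i\in\cE$, the functions $b_i:\R\to\R$ and $\sigma_i:\R\to(0,\infty)$ are Lipschitz, and $K_+(i)+K_-(i)>0$.
\end{assumption}

One of the two unit costs may be negative, as when released allowances earn auction revenue. We write
\[
\cO=\R\times\cE,\qquad D_i=\tfrac12\sigma_i^2,\qquad \cU_i=[-K_+(i),K_-(i)].
\]
A control is a pair $A=(A^+,A^-)$ of adapted, non-decreasing, c\`adl\`ag processes with $A^\pm_{0-}=0$ and $\E[A^\pm_T]<\infty$ for all $T$. For a given initial condition $(x_0,i_0)\in\cO$, the allowance balance solves
\[
\dd X^A_t=b_{\varepsilon_t}(X^A_t)\dd t+\sigma_{\varepsilon_t}(X^A_t)\dd W_t+\dd A^+_t-\dd A^-_t,\qquad X^A_{0-}=x_0,\quad \varepsilon_0=i_0.
\]
As in \cite{ACF}, the admissible class $\cB$ consists of the controls with $\E|X^A_T|/T\to0$.

\begin{definition}
Let $a_+(i)<a_-(i)$, $i\in\cE$, be real numbers, and put $B_i=[a_+(i),a_-(i)]$. The associated \emph{band policy} moves the balance to the nearest point of $B_{\varepsilon_t}$ at time $0$ and at each change of regime. Between these times it reflects the balance in $B_{\varepsilon_t}$: the processes $A^\pm$ are continuous, and $A^\pm$ increases only when $X^A_t=a_\pm(\varepsilon_t)$.
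\end{definition}

Every band policy is admissible, and under it the law of $(X^A_t,\varepsilon_t)$ converges to a unique stationary law (Lemma~\ref{lem:band}).

\subsection{The regulator's long-run objective}

Fix $r>1$ and let $\cP_r$ be the set of probability measures on $\cO$ with finite $r$-th moment. For $p\in\cP_r$ we write $p_i=p(\cdot\times\{i\})$ and $\mu_i(x)=p_i((-\infty,x])$. An absolutely continuous measure is identified with its density. For $f=(f_i)_{i\in\cE}$ and $p,\tilde p\in\cP_r$, set
\[
\ip fp=\sum_i\int f_i\dd p_i,\qquad \|p-\tilde p\|_r=\sum_i\int(1+|x|^r)\dd|p_i-\tilde p_i|.
\]
The letters $c$ and $C$ denote positive constants that may change from line to line.

\begin{assumption}[Objective]\label{ass:F}
The functional $F:\cP_r\to\R$ satisfies $F(p)\ge c\ip{|x|^r}p-C$. It is continuous for $\|\cdot\|_r$, and it is lower semicontinuous along weakly convergent sequences with bounded $r$-th moments.
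\end{assumption}

We set $F=+\infty$ outside $\cP_r$. The mean occupation measure and the expected intervention cost of $A\in\cB$ are
\[
p^A_T=\frac1T\int_0^T\mathrm{Law}(X^A_t,\varepsilon_t)\dd t,\qquad
\bfK_T(A)=\E\int_{[0,T]}\big(K_+(\varepsilon_t)\dd A^+_t+K_-(\varepsilon_t)\dd A^-_t\big).
\]
The regulator minimizes, over $\cB$,
\begin{equation}\label{eq:J}
\bfJ(A)=\varlimsup_{T\to\infty}\bfJ_T(A),\qquad \bfJ_T(A)=F(p^A_T)+\frac1T\bfK_T(A).
\end{equation}

This formulation contains that of \cite{ACF}. Let $m(p)$ and $\Var(p)$ be the mean and the variance of the balance under $p$. Take $r=2$ and
\begin{equation}\label{eq:quadratic}
F(p)=\rho\, m(p)+\varphi\Var(p)+\psi\,(m(p)-\bar\theta)^2,\qquad \varphi,\psi>0,\quad \rho,\bar\theta\in\R.
\end{equation}
The controls admitted in \cite{ACF} have a limiting law whose mean $\theta^A$ equals $\lim_Tm(p^A_T)$, and the running cost there is $\rho x+\varphi(x-\theta^A)^2+\psi(\theta^A-\bar\theta)^2$. Its integral against $p^A_T$ is $F(p^A_T)+o(1)$. So the two criteria agree on these controls, which include all band policies.

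Our shape condition concerns the derivative of $F$.

\begin{definition}
A continuous function $f=(f_i)$ on $\cO$ is a \emph{convex marginal cost} if, for each $i$, we have $|f_i(x)|\le C(1+|x|^r)$, $f_i(x)/|x|\to\infty$ as $|x|\to\infty$, and
\begin{equation}\label{eq:convex}
f_i+K_-(i)\,b_i\quad\text{and}\quad f_i-K_+(i)\,b_i\quad\text{are convex.}
\end{equation}
\end{definition}

Condition \eqref{eq:convex} is equivalent to the convexity of $f_i+ub_i$ for every $u\in\cU_i$. For an affine drift it says that $f_i$ is convex.

\begin{assumption}[Marginal cost]\label{ass:convex}
For every $p\in\cP_r$ there is a convex marginal cost $f^p$ such that
\[
\lim_{s\downarrow0}\frac{F(p+s(\tilde p-p))-F(p)}s=\ip{f^p}{\tilde p-p},\qquad \tilde p\in\cP_r.
\]
\end{assumption}

This does not require $F$ to be convex in $p$. For example, let the drifts be affine and let $F(p)=\Psi(m(p),\Var(p))$, where $\Psi(m,v)$ is $C^1$, $\Psi_v>0$ and $\Psi\ge c(m^2+v)-C$. Then Assumptions~\ref{ass:F} and~\ref{ass:convex} hold with $r=2$ and $f^p(x)=\Psi_mx+\Psi_v(x-m(p))^2$, however many local minima $\Psi$ has in $m$. The objective \eqref{eq:quadratic} also satisfies both assumptions for nonlinear $C^2$ drifts with $|K_\pm(i)\,b_i''|\le2\varphi$.

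\subsection{Optimality of band rules}

\begin{theorem}[Optimal band rule]\label{thm:main}
Under Assumptions~\ref{ass:dyn}--\ref{ass:convex} there is a band policy $A^\star$, with thresholds that do not depend on the initial condition, such that
\[
\lim_{T\to\infty}\bfJ_T(A^\star)\le\varliminf_{T\to\infty}\bfJ_T(A)\qquad\text{for all }A\in\cB.
\]
If $A\in\cB$ is any optimal control, then every sequence $T_n\to\infty$ has a subsequence along which $p^A_{T_n}$ converges weakly to the stationary law of an optimal band policy.
\end{theorem}

The thresholds are obtained as follows. We write $(QV)_i=\sum_jq_{ij}V_j$.

\begin{proposition}[Characterization of the thresholds]\label{prop:fixed}
Let Assumptions~\ref{ass:dyn}--\ref{ass:convex} hold.
\begin{enumerate}[label=(\roman*)]
\item For every convex marginal cost $f$ there are $V_1,\dots,V_N\in C^2(\R)$ and $\kappa\in\R$ such that, for all $i$,
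\begin{equation}\label{eq:ODE}
\begin{gathered}
D_iV_i''=H_i^+\ \text{ on }\R,\qquad\text{where } H_i=\kappa-f_i-b_iV_i'-(QV)_i,\\
V_i'(-\infty)=-K_+(i),\qquad V_i'(+\infty)=K_-(i).
\end{gathered}
\end{equation}
For every solution, $\{H_i>0\}$ is a nonempty bounded interval $(a_+(i),a_-(i))$, and this interval does not depend on the solution. We denote by $\Pi(f)$ the stationary law of the corresponding band policy.
\item The stationary law of every optimal band policy satisfies $p=\Pi(f^p)$. If $F$ is convex, this equation has exactly one solution.
\end{enumerate}
\end{proposition}

We now drop Assumption~\ref{ass:convex}. Call $p\in\cP_r$ \emph{feasible} if, for each $i$, the measure $p_i$ has mass $\pi_i$ and a density such that $D_ip_i$ has bounded variation on $\R$. The \emph{intervention flux} of a feasible law is the family of finite signed measures
\begin{equation}\label{eq:flux}
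\nu_i=(D_ip_i)'-b_ip_i+\zeta_i,\qquad \zeta_i=\sum_jq_{ji}\mu_j .
\end{equation}
Here $\zeta_i$ is integrable because $\pi Q=0$ and $p$ has a first moment. One may think of $\nu_i$ as the net rate at which interventions carry the balance upward across each level in regime $i$. For band policies, the equation $\nu_i=0$ inside the band is the system for the regime-wise distribution functions found in \cite{DK,DFT,ACF}. Define
\begin{equation}\label{eq:I}
\cC(p)=\sum_i\big(K_+(i)\,\nu_i^+(\R)+K_-(i)\,\nu_i^-(\R)\big),\qquad \bfI(p)=F(p)+\cC(p),
\end{equation}
with $\cC(p)=+\infty$ if $p$ is not feasible.

\begin{theorem}[Existence without convexity]\label{thm:existence}
Under Assumptions~\ref{ass:dyn} and~\ref{ass:F}, the functional $\bfI$ attains its minimum on $\cP_r$. Every $A\in\cB$ satisfies $\varliminf_T\bfJ_T(A)\ge\min\bfI$, and some $A\in\cB$ satisfies $\lim_T\bfJ_T(A)=\min\bfI$.
\end{theorem}

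The band structure, in contrast, can fail without \eqref{eq:convex}. This happens already for linear objectives and regime-independent intervention costs. Fix $K_\pm$ with $K_++K_->0$. By a \emph{regime} we mean a triple $(b,\sigma,f)$ with $b,\sigma$ as in Assumption~\ref{ass:dyn} and $f$ continuous, $c|x|^r-C\le f\le C(1+|x|^r)$. The regime is \emph{convex} if $f+K_-b$ and $f-K_+b$ are convex.

\begin{theorem}[Sharpness of the convexity condition]\label{thm:sharp}
For a regime $(b_1,\sigma_1,f_1)$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The regime is convex.
\item For every $N$, all convex regimes $(b_i,\sigma_i,f_i)$, $2\le i\le N$, and every irreducible $Q$, the problem with $F(p)=\ip fp$ and costs $K_\pm$ has an optimal band policy.
\end{enumerate}
If (a) fails, then (b) fails with $N=3$, and the two added regimes can be taken with linear drifts and constant volatilities.
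\end{theorem}

The proof is in Appendix~\ref{app:sharp}.

\section{Economic analysis and policy implications}\label{sec:economic}

\subsection{The quadratic objective}

For the objective \eqref{eq:quadratic} and $\theta\in\R$, let
\[
h^\theta(x)=\rho x+\varphi(x-\theta)^2+\psi(\theta-\bar\theta)^2+2\psi(\theta-\bar\theta)(x-\theta).
\]
This is the frozen running cost of \cite{ACF}. Expanding the squares gives
\begin{equation}\label{eq:expand}
F(p)=\ip{h^\theta}p+(\psi-\varphi)(m(p)-\theta)^2 .
\end{equation}
Hence $f^p=h^{m(p)}$, and the equation $p=\Pi(f^p)$ reduces to $\theta=\Phi(\theta)$, where $\Phi(\theta)=m(\Pi(h^\theta))$. When $\varphi=\psi$, as in the calibration of \cite{ACF}, the objective is linear in $p$ and $\Phi$ is constant.

\begin{proposition}[Uniqueness and stability]\label{prop:quadratic}
Let Assumption~\ref{ass:dyn} hold with each $b_i$ affine and each $\sigma_i$ constant, and let $F$ be given by \eqref{eq:quadratic}. Then $\Phi$ has exactly one fixed point. The associated band policy $A^\star$ satisfies
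\begin{equation}\label{eq:stability}
\bfJ(A)-\bfJ(A^\star)\ge\min\{\varphi,\psi\}\,\varlimsup_{T\to\infty}\frac1T\E\int_0^T|X^A_t-X^{A^\star}_t|^2\dd t,\qquad A\in\cB.
\end{equation}
\end{proposition}

Any nearly optimal reserve policy must therefore keep the balance close to the path produced by the optimal band rule. The slopes of the drifts may have either sign. This covers the value $\delta_2=0$, which is used in the experiments of \cite{ACF} but excluded by their standing assumption.

\subsection{Ordering of the thresholds}

Consider now the model of \cite{ACF}: the objective is \eqref{eq:quadratic}, and
\begin{equation}\label{eq:ACF}
N=2,\qquad b_i(x)=-\delta_ix,\quad\delta_1>\delta_2,\qquad\sigma_i\equiv\sigma,\qquad K_\pm(i)=K_\pm>0.
\end{equation}
Comparing the two lower thresholds and the two upper thresholds gives four conceivable strict configurations.

\begin{theorem}[Relative position of the bands]\label{thm:order}
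In the model \eqref{eq:ACF} the optimal thresholds satisfy
\begin{equation}\label{eq:order}
\max\{K_-a_-(1),\,-K_+a_+(1)\}>\max\{K_-a_-(2),\,-K_+a_+(2)\}.
\end{equation}
In particular $B_1\not\subseteq B_2$, and $a_-(1)>a_-(2)$ whenever $a_+(1)\ge0$. Each of the following configurations occurs for some parameters with $\delta_1>\delta_2>0$:
\begin{enumerate}[label=(\alph*)]
\item $a_+(1)<a_+(2)$ and $a_-(1)>a_-(2)$;
\item $a_+(1)>a_+(2)$ and $a_-(1)>a_-(2)$;
\item $a_+(1)<a_+(2)$ and $a_-(1)<a_-(2)$.
\end{enumerate}
\end{theorem}

The degenerate case of a common band, for which the numerical method of \cite{ACF} makes provision, thus never arises. When the thresholds are positive, as they are for the MSR, the regulator always tolerates a strictly larger surplus in the expansionary regime. The difference may be small, and the theorem is consistent with the numerical finding of \cite{ACF} that a common band performs well. Both results of this section are proved in Appendix~\ref{app:quadratic}.

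\section{Analysis of the optimal policy}\label{sec:analysis}

Assumptions~\ref{ass:dyn} and~\ref{ass:F} hold throughout this section. We first reduce the control problem to the minimization of $\bfI$. We then solve it for a linear objective, and finally linearize $F$ at a minimizer.

\subsection{Reduction of the planner's problem to stationary laws}

Let $\cV$ be the set of $V=(V_i)$ such that $V_i\in C^2(\R)$, $V_i''$ has compact support, and $V_i'$ takes values in $\cU_i$. For such $V$, the function
\[
(\cL V)_i=D_iV_i''+b_iV_i'+(QV)_i
\]
is continuous with at most linear growth. The next four lemmas are proved in Appendix~\ref{app:reduction}.

\begin{lemma}[Dual formula]\label{lem:dual}
For $p\in\cP_r$ we have $\cC(p)=\sup_{V\in\cV}\ip{\cL V}p$. In particular, $\cC$ is convex. If $p$ is feasible and $V\in\cV$, then
\begin{equation}\label{eq:gap}
\cC(p)=\ip{\cL V}p+\sum_i\Big(\int(K_+(i)+V_i')\dd\nu_i^++\int(K_-(i)-V_i')\dd\nu_i^-\Big).
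\end{equation}
\end{lemma}

\begin{lemma}[Lower bound]\label{lem:lower}
The functional $\bfI$ has a finite minimum. Let $A\in\cB$ and $T_n\to\infty$ satisfy $\varlimsup_n\bfJ_{T_n}(A)\le\ell<\infty$. Then $\varlimsup_n\ip{|x|^r}{p^A_{T_n}}<\infty$, and a subsequence of $(p^A_{T_n})$ converges weakly to some $p\in\cP_r$ with $\bfI(p)\le\ell$.
\end{lemma}

\begin{lemma}[Band policies]\label{lem:band}
Let $A$ be the band policy with bands $(B_i)$. Then $A\in\cB$, and there are a law $p$ with $\supp p_i=B_i$ and a constant $M$ such that, for all initial conditions and all $t>0$,
\begin{equation}\label{eq:ergodic}
\|\mathrm{Law}(X^A_t,\varepsilon_t)-p\|_r\le Me^{-t/M},\qquad|\bfK_t(A)-t\,\cC(p)|\le M(1+|x_0|).
\end{equation}
In particular, $\bfJ_T(A)\to\bfI(p)$. Moreover, $p$ is the only feasible law such that, for every $i$,
\begin{equation}\label{eq:bandlaw}
p_i(\R\setminus B_i)=0\qquad\text{and}\qquad\nu_i=0\ \text{ on }(a_+(i),a_-(i)).
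\end{equation}
\end{lemma}

\begin{lemma}[Attainment]\label{lem:attain}
For every feasible $p$ there is $A\in\cB$ with $\bfJ(A)\le\bfI(p)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Lemma~\ref{lem:lower} gives a minimizer of $\bfI$ and the lower bound. Lemma~\ref{lem:attain}, applied to this minimizer, gives a control that attains the bound.
\end{proof}

\subsection{The optimal policy for a frozen marginal cost}

\begin{proposition}[Solution of the frozen problem]\label{prop:frozen}
Let $f$ be a convex marginal cost.
\begin{enumerate}
\item The system \eqref{eq:ODE} has a solution $(V,\kappa)$.
\item For every solution there are real numbers $a_+(i)<a_-(i)$ such that $H_i>0$ on $(a_+(i),a_-(i))$ and $H_i<0$ outside $[a_+(i),a_-(i)]$.
\item For $p\in\cP_r$ we have $\ip fp+\cC(p)\ge\kappa$. Equality holds if and only if $p$ is the stationary law of the band policy with these thresholds.
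\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:frozen}. Convexity enters through item 2. Where $V_i$ is affine, $H_i$ is concave, and this prevents a second inaction interval from opening.

\subsection{Stationary consistency and verification}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:fixed}]
By Proposition~\ref{prop:frozen}, every solution of \eqref{eq:ODE} yields the same law $\Pi(f)$, namely the unique minimizer of $\ip f\cdot+\cC$. The bands are the supports of its components. This proves Proposition~\ref{prop:fixed}(i).

Let $p$ minimize $\bfI$ and let $\tilde p$ be feasible. By Assumption~\ref{ass:convex} and the convexity of $\cC$,
\[
0\le\varlimsup_{s\downarrow0}\frac{\bfI(p+s(\tilde p-p))-\bfI(p)}s\le\ip{f^p}{\tilde p-p}+\cC(\tilde p)-\cC(p).
\]
So $p$ minimizes $\ip{f^p}\cdot+\cC$, that is, $p=\Pi(f^p)$. Every minimizer of $\bfI$ is therefore the stationary law of a band policy $A^\star$, and $\bfJ_T(A^\star)\to\min\bfI$ by Lemma~\ref{lem:band}. Both assertions of Theorem~\ref{thm:main} now follow from Lemma~\ref{lem:lower}.

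By Lemma~\ref{lem:band}, the stationary law of an optimal band policy minimizes $\bfI$, so it satisfies $p=\Pi(f^p)$. Finally, let $F$ be convex and let $p$ be any solution of this equation. For $\tilde p\ne p$,
\[
\bfI(\tilde p)\ge F(p)+\ip{f^p}{\tilde p-p}+\cC(\tilde p)>\bfI(p).
\]
Thus $p$ is the unique minimizer of $\bfI$, which proves Proposition~\ref{prop:fixed}(ii).
\end{proof}

\section{Conclusion}

The optimality of a band rule for the reserve does not depend on having two regimes, on mean reversion, or on a quadratic objective. Under coercivity, it follows from convexity in the state of the drift-corrected marginal cost. No non-convex regime can be added to the class of convex regimes without losing this conclusion in some model. A particular non-convex model may of course still have an optimal band rule.

Some questions are not treated here. Costs of linear growth, for which thresholds may be infinite, fall outside our assumptions. The ordering theorem is proved for two regimes only. We also give no bound on the loss from using one band in all regimes.

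\appendix
\section{Appendices}

We use the following one-dimensional form of Hopf's lemma. Let $D>0$ and $\beta$ be continuous on an interval, and let $z\ge0$ be such that $z$ and $Dz'$ are $C^1$. Then
\begin{equation}\label{eq:hopf}
(Dz')'+\beta z'\le Cz\ \text{ and }\ z(y)=z'(y)=0\text{ for some }y\quad\Longrightarrow\quad z\equiv0.
\end{equation}
The point $y$ may be an endpoint. Indeed, an integrating factor and two integrations give $z(x)\le C|\int_y^xz|$ on compact subintervals, and Gronwall's lemma applies.

\subsection{The reduction to stationary laws}\label{app:reduction}

Let $A\in\cB$ and $V\in\cV$. The Burkholder--Davis--Gundy inequality, applied on short time intervals, gives $\E\sup_{t\le T}|X^A_t|<\infty$. The local martingales in It\^o's formula for $V_{\varepsilon_t}(X^A_t)$ are therefore martingales. We split a simultaneous jump into a change of regime followed by an intervention in the new regime. Since $V_i'\in\cU_i$, an upward displacement of size $h$ in regime $i$ changes $V_i$ by at least $-K_+(i)h$, and a downward one by at least $-K_-(i)h$. Hence
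\begin{equation}\label{eq:ito}
\bfK_T(A)\ge T\ip{\cL V}{p^A_T}+V_{i_0}(x_0)-\E\big[V_{\varepsilon_T}(X^A_T)\big].
\end{equation}
The last two terms are $o(T)$ by the definition of $\cB$.

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Adding constants $c_j$ to the $V_j$ changes $\ip{\cL V}p$ by $\sum_{i,j}p_i(\R)q_{ij}c_j$. So the supremum is infinite unless $p_i(\R)=\pi_i$ for all $i$, which we now assume. Then $\zeta_i$ is integrable and $x\zeta_i(x)\to0$ as $|x|\to\infty$. Therefore
\[
\ip{QV}p=\sum_i\int V_i\dd\zeta_i=-\sum_i\int V_i'\zeta_i\dd x,
\]
and, with $U_i=V_i'$,
\begin{equation}\label{eq:weak}
\ip{\cL V}p=\sum_i\Big(\int(D_iU_i'+b_iU_i)\dd p_i-\int U_i\zeta_i\dd x\Big).
\end{equation}
Let $\bar u_i$ be the midpoint and $k_i$ the half-length of $\cU_i$. We may take $U_i=\bar u_i+k_i\chi_i$ with $\chi_i\in C^1_c(\R)$ and $|\chi_i|\le1$. If the supremum is finite, then $\int\chi_i'D_i\dd p_i$ is bounded over such $\chi_i$. The distribution $(D_ip_i)'$ is then a finite measure, so $p$ is feasible.

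Now let $p$ be feasible. The function $D_ip_i$ has limits at $\pm\infty$. They vanish, because $D_i\le C(1+x^2)$ and $\int|x|\dd p_i<\infty$. Integrating by parts in \eqref{eq:weak} gives $\ip{\cL V}p=-\sum_i\int U_i\dd\nu_i$. This is \eqref{eq:gap}, and it implies $\ip{\cL V}p\le\cC(p)$. The supremum over $U_i=\bar u_i+k_i\chi_i$ equals $\sum_i(-\bar u_i\nu_i(\R)+k_i|\nu_i|(\R))=\cC(p)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Take $V_i(x)=K_-(i)x$ in Lemma~\ref{lem:dual} and in \eqref{eq:ito}. Since $r>1$, Assumption~\ref{ass:F} gives
\[
\bfI(p)\ge c\ip{|x|^r}p-C,\qquad\bfJ_T(A)\ge c\ip{|x|^r}{p^A_T}-C\quad\text{for large }T.
\]
A sequence with bounded $r$-th moments has a subsequence that converges weakly to an element of $\cP_r$. Along it, $F$ is lower semicontinuous and $\ip{\cL V}\cdot$ converges for every $V\in\cV$. By Lemma~\ref{lem:dual}, $\bfI$ is lower semicontinuous along such sequences. Feasible laws exist, so $\bfI$ has a finite minimum. If $p$ is a limit point of $(p^A_{T_n})$, then \eqref{eq:ito} gives $\ell\ge F(p)+\ip{\cL V}p$. It remains to take the supremum over $V$.
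\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:band}]
\textbf{Step 1: ergodicity.} A stochastic differential equation with Lipschitz coefficients, reflected in a compact interval, has a pathwise unique strong solution. Solving it between the jumps of $\varepsilon$ defines the band policy and a Markov process on $\bigcup_iB_i\times\{i\}$.

In regime 1, solutions driven by the same Brownian motion are ordered, and they coincide after meeting. Consider the event that there is no change of regime in $[0,1]$ and the solution started at $a_-(1)$ reaches $a_+(1)$ by time 1. It has positive probability because $\sigma_1>0$. On this event the position at time 1 does not depend on the starting point. Since $\P(\varepsilon_1=1)>0$ for every initial regime, the transition kernel at time 2 satisfies Doeblin's condition. This gives a stationary law $p$ and the first bound in \eqref{eq:ergodic}. From any point of $B_i$, the process lies in a given open subinterval of $B_i$ at time 1, without a change of regime, with positive probability. Hence $\supp p_i=B_i$.

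\smallskip
\textbf{Step 2: cost.} Choose $V\in\cV$ with $V_i'=-K_+(i)$ on $(-\infty,a_+(i)]$, $V_i'=K_-(i)$ on $[a_-(i),\infty)$, and $V_i'$ in the interior of $\cU_i$ in between. All upward displacements take place in the first half-line and all downward ones in the second. So It\^o's formula expresses the intervention cost exactly as a sum of integrable terms. Applying this with all unit costs equal to 1 shows that $\E[A^\pm_T]<\infty$, and thus $A\in\cB$. With the actual costs, \eqref{eq:ito} is an equality, and Step 1 gives
\[
|\bfK_T(A)-T\ip{\cL V}p|\le M(1+|x_0|).
\]
For any $\tilde V\in\cV$, \eqref{eq:ito} gives $\ip{\cL\tilde V}p\le\lim_T\bfK_T(A)/T=\ip{\cL V}p$. By Lemma~\ref{lem:dual}, $p$ is feasible and $\cC(p)=\ip{\cL V}p$. This proves the second bound in \eqref{eq:ergodic}, and \eqref{eq:gap} yields \eqref{eq:bandlaw}.

\smallskip
\textbf{Step 3: uniqueness.} Let $p$ and $\tilde p$ be feasible and satisfy \eqref{eq:bandlaw}. The function $y_i=(\mu_i-\tilde\mu_i)/\pi_i$ is continuous and vanishes outside $(a_+(i),a_-(i))$. On this interval \eqref{eq:bandlaw} shows that $y_i$ and $D_iy_i'$ are $C^1$ and that
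\[
(D_iy_i')'-b_iy_i'+\sum_j\hat q_{ij}y_j=0,\qquad\hat q_{ij}=\pi_jq_{ji}/\pi_i .
\]
The matrix $(\hat q_{ij})$ is a generator. Suppose that $Y=\max_{i,x}y_i(x)>0$, and let the maximum be attained in regime $i$. Then $z=Y-y_i\ge0$ vanishes at an interior point of $B_i$, and
\[
(D_iz')'-b_iz'=-\sum_j\hat q_{ij}(Y-y_j)\le|\hat q_{ii}|\,z.
\]
By \eqref{eq:hopf}, $y_i\equiv Y$ in the interior of $B_i$. This contradicts $y_i(a_+(i))=0$. So $y_i\le0$ for all $i$, and exchanging $p$ and $\tilde p$ gives $p=\tilde p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:attain}]
Call a feasible law \emph{regular} if, for some $R$, each $D_ip_i$ is smooth and positive on $[-R,R]$ and vanishes outside.

\smallskip
\textbf{Step 1: approximation.} We construct regular laws $p^n$ with $\|p^n-p\|_r\to0$ and $\varlimsup_n\cC(p^n)\le\cC(p)$. On feasible laws, the term $-b_ip_i+\zeta_i$ of \eqref{eq:flux} is continuous from $\|\cdot\|_r$ to $L^1(\R)$, because $\|\mu_j-\tilde\mu_j\|_{L^1}\le\int|x|\dd|p_j-\tilde p_j|$.

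First restrict each $p_i$ to $[-n,n]$ and rescale it to mass $\pi_i$. The resulting laws converge to $p$ in $\|\cdot\|_r$. Their fluxes converge in total variation, since $D_ip_i$ vanishes at infinity. We may thus assume that $p$ has compact support, contained in $(-R,R)\times\cE$ with $R$ as large as we wish.

Next let $\chi_\eta$ be a standard mollifier and define $p^\eta$ by
\[
D_ip^\eta_i=c_i^\eta\big((D_ip_i)*\chi_\eta+\eta\big)\ind_{[-R,R]},
\]
where $c_i^\eta$ makes the mass equal to $\pi_i$. As $\eta\downarrow0$ we have $c_i^\eta\to1$, $\|p^\eta-p\|_r\to0$, and $\nu^\eta_i-\nu_i*\chi_\eta\to0$ in total variation. The $i$-th term of $\cC(p)$ equals $-K_-(i)\nu_i(\R)+(K_+(i)+K_-(i))\nu_i^+(\R)$, and convolving $\nu_i$ with $\chi_\eta$ does not increase this quantity. This gives the sequence $p^n$. We take the corresponding radii $R_n$ increasing and larger than $|x_0|$.

\smallskip
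\textbf{Step 2: a policy for a regular law.} Let $p$ be regular. On $[-R,R]$ the function
\[
v_i=\frac{(D_ip_i)'+\zeta_i}{p_i}-b_i
\]
is Lipschitz, and we extend it to a Lipschitz function on $\R$. For the drifts $b_i+v_i$, the flux of $p$ is $\nu_i-v_ip_i$. This is the restriction of $\nu_i$ to $\{-R,R\}$. By Lemma~\ref{lem:band}, $p$ is the stationary law of the band policy $L$ for these drifts and the bands $[-R,R]$. For the original drifts, the same state process is produced by
\[
\dd A^\pm_t=v^\pm_{\varepsilon_t}(X_t)\dd t+\dd L^\pm_t .
\]
The long-run cost of the first term is the contribution of $(-R,R)$ to $\cC(p)$, and that of the second is the contribution of $\{-R,R\}$. Let $A^n$ be this policy for $p^n$. By \eqref{eq:ergodic} there is $M_n$ such that, for all $t>0$ and all initial conditions in $[-R_n,R_n]\times\cE$,
\[
t\,\|p^{A^n}_t-p^n\|_r+|\bfK_t(A^n)-t\,\cC(p^n)|\le M_n .
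\]

\smallskip
\textbf{Step 3: concatenation.} Choose $0=T_1<T_2<\cdots$ with $T_n\ge n(R_n+M_1+\dots+M_n)$ for $n\ge2$. Let $A$ follow the rule $A^n$ on $[T_n,T_{n+1})$. Let $w_k(T)$ be the fraction of $[0,T]$ covered by $[T_k,T_{k+1})$. For $T\in[T_n,T_{n+1})$ and $n\ge2$, we have $|X^A_T|\le T/n$, and the Markov property gives
\[
\Big\|p^A_T-\sum_kw_k(T)p^k\Big\|_r+\Big|\frac{\bfK_T(A)}T-\sum_kw_k(T)\cC(p^k)\Big|\le\frac1n .
\]
Each $w_k(T)$ tends to $0$ as $T\to\infty$. Hence $A\in\cB$, $\|p^A_T-p\|_r\to0$, and $\varlimsup_T\bfK_T(A)/T\le\cC(p)$. The continuity of $F$ concludes the proof.
\end{proof}

\subsection{The frozen problem}\label{app:frozen}

\begin{proof}[Proof of Proposition~\ref{prop:frozen}]
\textbf{Step 1: existence.} As in \cite{DFT}, we first allow the constant $\kappa$ to depend on the regime. Let $U=(U_i)$ with $U_i:\R\to\cU_i$ continuous, and put
\[
V^U_i(x)=\int_0^xU_i(y)\dd y,\qquad G^U_i=f_i+b_iU_i+(QV^U)_i .
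\]
Then $|G^U_i-f_i|\le C_0(1+|x|)$ with $C_0$ independent of $U$, so $G_i^U\to\infty$ at $\pm\infty$. The map $k\mapsto\int(k-G^U_i)^+/D_i\dd x$ is continuous, equals $0$ for $k\le\min G^U_i$, and afterwards increases strictly to $\infty$. So there is a unique $\kappa^U_i$ with
\[
\int_\R\frac{(\kappa^U_i-G^U_i)^+}{D_i}\dd x=K_+(i)+K_-(i).
\]
This number lies between the two numbers defined in the same way from $f_i\pm C_0(1+|x|)$. Hence there are $R$ and $L$, independent of $U$, such that the integrand is at most $L$ and vanishes outside $[-R,R]$. Define
\[
(\mathcal TU)_i(x)=-K_+(i)+\int_{-\infty}^x\frac{(\kappa^U_i-G^U_i)^+}{D_i}\dd y .
\]
Let $\mathcal K$ be the set of those $U$ for which each $U_i$ is $L$-Lipschitz, equal to $-K_+(i)$ on $(-\infty,-R]$, and equal to $K_-(i)$ on $[R,\infty)$. This set contains the range of $\mathcal T$, and it is convex and compact for the uniform norm. Since $|\kappa^U_i-\kappa^{\tilde U}_i|\le\sup_{[-R,R]}|G^U_i-G^{\tilde U}_i|$, the map $\mathcal T$ is continuous on $\mathcal K$. By Schauder's theorem it has a fixed point $U$.

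Put $\kappa=\sum_i\pi_i\kappa^U_i$. Since $Q$ is irreducible, there is a unique $\xi\in\R^N$ with $\xi_1=0$ and $(Q\xi)_i=\kappa-\kappa^U_i$. For $V_i=V^U_i+\xi_i$ we get $H_i=\kappa^U_i-G^U_i$, so $(V,\kappa)$ solves \eqref{eq:ODE}.

\smallskip
\textbf{Step 2: one interval in each regime.} Let $(V,\kappa)$ be any solution. Each $V_j$ is convex with $V_j'\in\cU_j$. Fix $i$. The open set $\{H_i>0\}$ is bounded because $f_i$ is superlinear, and it is nonempty because $V_i'$ is not constant. Let $(\alpha,\beta)$ be one of its components. Put $u=V_i'(\beta)$, let $\ell$ be the tangent line to $V_i$ at $\beta$, and define
\[
G=\kappa-(f_i+ub_i)-\sum_{j\ne i}q_{ij}V_j-q_{ii}\ell .
\]
By \eqref{eq:convex}, $G$ is concave, and $G(\beta)=H_i(\beta)=0$. We have
\[
H_i-G=-b_i(V_i'-u)-q_{ii}(V_i-\ell),\qquad|V_i(x)-\ell(x)|\le|x-\beta|\,|V_i'(x)-u|.
\]
Since $V_i''=H_i^+/D_i$, it follows that, on bounded sets,
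\[
|H_i(x)-G(x)|\le C\,\Big|\int_\beta^xH_i^+(y)\dd y\Big| .
\]
Suppose that $G\le0$ on an interval with endpoint $\beta$. On that interval $H_i^+(x)\le C|\int_\beta^xH_i^+|$. Gronwall's lemma then gives $H_i^+=0$ there, and consequently $H_i=G$ there.

As $H_i>0$ on $(\alpha,\beta)$, this shows that $G$ is positive at some point of $(\alpha,\beta)$. By concavity, $G<0$ on $(\beta,\infty)$. The same observation now gives $H_i=G<0$ on $(\beta,\infty)$. The symmetric argument at $\alpha$ gives $H_i<0$ on $(-\infty,\alpha)$. This proves item 2, with $a_+(i)=\alpha$ and $a_-(i)=\beta$.

\smallskip
\textbf{Step 3: optimality.} By Step 2, $V\in\cV$. The derivative $V_i'$ increases strictly from $-K_+(i)$ to $K_-(i)$ across $B_i$ and is constant on each side. Also $(\cL V)_i+f_i-\kappa=H_i^+-H_i=H_i^-$. For feasible $p$, \eqref{eq:gap} therefore gives
\[
\ip fp+\cC(p)-\kappa=\ip{H^-}p+\sum_i\Big(\int(K_+(i)+V_i')\dd\nu_i^++\int(K_-(i)-V_i')\dd\nu_i^-\Big)\ge0 .
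\]
If equality holds, then $p$ satisfies \eqref{eq:bandlaw}, so it is the stationary law of the band policy. Conversely, for that law we have $\ip{H^-}p=0$, and $\cC(p)=\ip{\cL V}p$ by Step 2 in the proof of Lemma~\ref{lem:band}. So equality holds.
\end{proof}

\subsection{Sharpness of the convexity condition}\label{app:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Theorem~\ref{thm:main}, (a) implies (b). Assume that (a) fails. We let the chain cycle rapidly through the regimes $1\to2\to3\to1$. Regime 2 will reset the balance to a Gaussian law, and regime 3 will allow the regulator to lower the balance before regime 1 begins.

\smallskip
\textbf{Step 1: a static problem.} Convexity is preserved under pointwise limits. So there are $u\in(-K_+,K_-)$ and $\omega>0$ such that $g=f_1+ub_1+\omega|x|^r$ is not convex. Let $y_2$ be a point where $g$ exceeds its convex envelope. Since $g$ is continuous and superlinear, there is an affine function $\ell\le g$ that touches $g$ at points $y_1<y_2$ and $y_3>y_2$ and satisfies $\ell(y_2)<g(y_2)$. Take $s$ slightly larger than the slope of $\ell$, and put
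\[
G(x)=g(x)-sx,\qquad\underline G(x)=\min_{y\le x}G(y).
\]
The function $G$ lies above the strictly decreasing affine function $\ell(x)-sx$, with equality at $y_1$ and $y_3$. Moreover $G(y_1)<G(y_2)$ if $s$ is close enough to the slope of $\ell$. Hence
\begin{equation}\label{eq:wells}
\underline G(y_3)<\underline G(y_2)<G(y_2).
\end{equation}
Let $\Gamma$ be one third of the standard Gaussian measure, with distribution function $\mu_\Gamma$. We claim that
\begin{equation}\label{eq:static}
\int G(x\wedge\beta)\,\Gamma(\mathrm dx)>\int\underline G\dd\Gamma\qquad\text{for every }\beta\in(-\infty,+\infty].
\end{equation}
Both integrands are continuous, and $G(x\wedge\beta)\ge\underline G(x)$. If they were identical, equality at $y_2$ would force $\beta<y_2$. Then $\underline G(y_2)=G(\beta)=\underline G(y_3)$, contrary to \eqref{eq:wells}.

\smallskip
\textbf{Step 2: the model.} For $n\ge1$ let $q_{12}=q_{23}=q_{31}=n$, with no other transitions. Then $\pi_i=1/3$. Define two convex regimes by
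\begin{align*}
b_2(x)&=-n^3x,&D_2&=n^3,&f_2(x)&=|x|^r+n^3ux-n(K_--u)x,\\
b_3(x)&=0,&D_3&=1,&f_3(x)&=\omega|x|^r-sx+n(K_--u)x.
\end{align*}
The flux of a feasible law is
\begin{equation}\label{eq:flux3}
\begin{aligned}
\nu_1&=(D_1p_1)'-b_1p_1+n(\mu_3-\mu_1),\\
\nu_2&=n^3(p_2'+xp_2)+n(\mu_1-\mu_2),\\
\nu_3&=p_3'+n(\mu_2-\mu_3).
\end{aligned}
\end{equation}
Apply \eqref{eq:gap} with $V_1=V_2=ux$ and $V_3=K_-x$. The functional \eqref{eq:I} of this model becomes
\begin{equation}\label{eq:In}
\begin{aligned}
\bfI_n(p)={}&\int(f_1+ub_1)\dd p_1+\int|x|^r\dd p_2+\int(\omega|x|^r-sx)\dd p_3\\
&+\sum_{i=1,2}\big((K_++u)\nu_i^+(\R)+(K_--u)\nu_i^-(\R)\big)+(K_++K_-)\nu_3^+(\R).
\end{aligned}
\end{equation}
The first and third integrands add up to $G$.

\smallskip
\textbf{Step 3: an upper bound.} We prove that
\begin{equation}\label{eq:upper}
\varlimsup_{n\to\infty}\,\min\bfI_n\le\int(\underline G+|x|^r)\dd\Gamma .
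\end{equation}
Let $S(x)$ be the largest minimizer of $G$ on $(-\infty,x]$. The map $S$ is non-decreasing, and $|S(x)|\le C(1+|x|)$ by the growth bounds on $G$. Let $Z$ be standard Gaussian. Let $Y$ be independent of $Z$, with a smooth density that is positive exactly on $(0,1)$. For $\eta>0$, let $p_3$ be one third of the law of $S(Z)-\eta Y$. This measure has all moments and a smooth density with $p_3'\in L^1$. Since $S(Z)\le Z$,
\[
\mu_3(x)-\mu_\Gamma(x)\ge\tfrac13\,\P\big(x<S(Z)\le x+\eta Y\big),
\]
and the right-hand side is positive wherever $p_3(x)>0$. Wherever $p_3(x)=0$ we have $p_3'(x)=0$. Dominated convergence gives
\begin{equation}\label{eq:dominated}
\int\big(p_3'-n(\mu_3-\mu_\Gamma)\big)^+\dd x\longrightarrow0 .
\end{equation}

Start the uncontrolled diffusion of regime 1 from $p_3$, and stop it at an independent exponential time of rate $n$. Call the resulting measure $p_1^n$. Obtain $p_2^n$ from $p_1^n$ in the same way, using the diffusion of regime 2. The moments of a diffusion with Lipschitz coefficients grow at most exponentially in time. So $p_1^n\to p_3$ weakly, with moments of order $r+1$ that are bounded for large $n$.

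Couple the diffusion of regime 2 with a stationary copy driven by the same noise. Their difference decays like $e^{-n^3t}$, so its moment of order $q\in\{1,r\}$ at the exponential time is at most $Cn/(n+qn^3)$. Therefore
\begin{equation}\label{eq:reset}
\|\mu_2^n-\mu_\Gamma\|_{L^1}\le Cn^{-2},\qquad\int|x|^r\dd p_2^n\to\int|x|^r\dd\Gamma .
\end{equation}
For $U\in C^1_c(\R)$, Dynkin's formula applied to a primitive of $U$ gives
\[
\int(D_1U'+b_1U)\dd p_1^n=n\int U(\mu_3-\mu_1^n)\dd x,
\]
and the analogous identity holds in regime 2. Thus the law $(p_1^n,p_2^n,p_3)$ is feasible, with $\nu_1=\nu_2=0$. By \eqref{eq:dominated} and \eqref{eq:reset}, $\nu_3^+(\R)\to0$. The value of $\bfI_n$ at this law therefore tends to $\int G\dd p_3+\int|x|^r\dd\Gamma$. Letting $\eta\downarrow0$ proves \eqref{eq:upper}.

\smallskip
\textbf{Step 4: band policies do not reach this bound.} Suppose that a band policy is optimal for infinitely many $n$. By Theorem~\ref{thm:existence} and Lemma~\ref{lem:band}, its stationary law $p^n$ minimizes $\bfI_n$. Let $[\alpha_n,\beta_n]$ be its band in regime 3. By \eqref{eq:In} and \eqref{eq:upper}, the $r$-th moments of $p^n$ are bounded, and so are $|\nu^n_1|(\R)$, $|\nu^n_2|(\R)$ and $(\nu^n_3)^+(\R)$. Along a subsequence, $p^n\to p$ weakly, and $\alpha_n\to\alpha$, $\beta_n\to\beta$ in $[-\infty,\infty]$.

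Divide the three lines of \eqref{eq:flux3} by $n$, $n^3$ and $n$, and pass to the limit in the sense of distributions. We obtain
\[
p_1=p_3,\qquad p_2'+xp_2=0,\qquad\mu_3\ge\mu_2 .
\]
In particular $p_2=\Gamma$. By \eqref{eq:bandlaw}, the function $\mu_3$ equals $0$ on $(-\infty,\alpha)$, $\mu_\Gamma$ on $(\alpha,\beta)$, and $1/3$ on $(\beta,\infty)$. Since $\mu_3\ge\mu_\Gamma>0$, we have $\alpha=-\infty$. Since $\mu_3(-\infty)=0$, we have $\beta>-\infty$. So $p_3$ is the image of $\Gamma$ under $x\mapsto x\wedge\beta$. The three integrands in \eqref{eq:In} are continuous and bounded below, and the flux terms are non-negative. Hence, along the subsequence,
\[
\varliminf_n\bfI_n(p^n)\ge\int\big(G(x\wedge\beta)+|x|^r\big)\,\Gamma(\mathrm dx).
\]
This contradicts \eqref{eq:static} and \eqref{eq:upper}. For all large $n$, no band policy is optimal.
\end{proof}

\subsection{The quadratic model}\label{app:quadratic}

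\begin{proof}[Proof of Proposition~\ref{prop:quadratic}]
We adapt the convex-combination argument that \cite[Theorem 4.4]{ACF} applies to pairs of band policies. A fixed point of $\Phi$ exists by Theorem~\ref{thm:main} and Proposition~\ref{prop:fixed}. Let $\theta$ be any fixed point. Let $A^\star$ and $\kappa$ be the band policy and the constant given by Proposition~\ref{prop:frozen} for $h^\theta$. Write $\hat\bfJ_T$ for the criterion with objective $\ip{h^\theta}\cdot$. By Lemma~\ref{lem:band} and \eqref{eq:expand}, both $\hat\bfJ_T(A^\star)$ and $\bfJ_T(A^\star)$ tend to $\kappa$.

Let $A\in\cB$ with $\bfJ(A)<\infty$, and put $d_T=\frac1T\E\int_0^T|X^A_t-X^{A^\star}_t|^2\dd t$. By Lemma~\ref{lem:lower}, $d_T$ is bounded for large $T$. For $s\in(0,1)$, the control $A^s=(1-s)A^\star+sA$ belongs to $\cB$ and has state process $(1-s)X^{A^\star}+sX^A$. Hence
\[
\hat\bfJ_T(A^s)=(1-s)\hat\bfJ_T(A^\star)+s\hat\bfJ_T(A)-\varphi s(1-s)d_T .
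\]
The left-hand side has lower limit at least $\kappa$, by Theorem~\ref{thm:existence} and Proposition~\ref{prop:frozen}. Letting $T\to\infty$ and then $s\downarrow0$ gives $\hat\bfJ_T(A)\ge\kappa+\varphi d_T-o(1)$. Jensen's inequality gives $(m(p^A_T)-\theta)^2\le d_T+o(1)$. By \eqref{eq:expand},
\[
\bfJ_T(A)\ge\kappa+\min\{\varphi,\psi\}\,d_T-o(1),
\]
which proves \eqref{eq:stability}. In particular, every fixed point yields an optimal policy. For two fixed points, \eqref{eq:stability} gives $d_T\to0$ for the corresponding policies, so the fixed points are equal.
\end{proof}

For the ordering theorem we need a comparison result. We abbreviate $\alpha_i=a_+(i)$, $\beta_i=a_-(i)$ and $U_i=V_i'$.

\begin{lemma}\label{lem:compare}
Let $N=2$ and let $f$ be a convex marginal cost. Suppose that $f_1=f_2$, that $D_1=D_2=D$ is constant, and that $K_\pm(i)=K_\pm>0$. Suppose also that $e=b_2-b_1$ equals either $\Delta$ or $\Delta x$, for a constant $\Delta>0$. If a solution of \eqref{eq:ODE} satisfies
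\begin{equation}\label{eq:hyp}
e(x)U_1(x)\le K_-e(\beta_2)\qquad\text{for all }x\in B_1,
\end{equation}
then $\beta_1>\beta_2$.
\end{lemma}

\begin{proof}
Put $w=V_1-V_2$ and $\gamma=q_{12}+q_{21}$. Then
\begin{equation}\label{eq:diff}
H_1-H_2=\gamma w-b_2w'+eU_1 .
\end{equation}
Suppose that $\beta_1\le\beta_2$. At $\beta_2$ we have $U_1=U_2=K_-$ and $H_1\le0=H_2$. Hence $\gamma w(\beta_2)\le-K_-e(\beta_2)$.

The function $w$ is constant on each side of $[\alpha_1\wedge\alpha_2,\beta_2]$. Let $y$ be any point of this interval at which $w$ attains its global minimum. Then $U_1(y)=U_2(y)$, and there are three cases.
\begin{itemize}
\item The common value lies in $(-K_+,K_-)$. Then $y$ is interior to both bands, and $H_1(y)-H_2(y)=Dw''(y)\ge0$.
\item The common value is $-K_+$. Then $y=\alpha_1\wedge\alpha_2$. If $\alpha_2<\alpha_1$, then $w'<0$ on $(\alpha_2,\alpha_1)$, which contradicts minimality. So $y=\alpha_1\le\alpha_2$ and $H_1(y)=0\ge H_2(y)$.
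\item The common value is $K_-$. Then $y=\beta_2$. If $\beta_1<\beta_2$, then $w'>0$ on $(\beta_1,\beta_2)$, which contradicts minimality. So $y=\beta_1=\beta_2$ and $H_1(y)=H_2(y)=0$.
\end{itemize}
In every case $y\in B_1$ and $H_1(y)\ge H_2(y)$. By \eqref{eq:diff} and \eqref{eq:hyp},
\[
\gamma w(y)\ge-e(y)U_1(y)\ge-K_-e(\beta_2)\ge\gamma w(\beta_2).
\]
So equality holds throughout, and $\beta_2$ is itself a minimum point. The third case gives $\beta_1=\beta_2=:\beta$. On a left neighbourhood of $\beta$, the function $z=w-w(\beta)\ge0$ satisfies
\[
Dz''+b_2z'-\gamma z=eU_1-K_-e(\beta)\le0,\qquad z(\beta)=z'(\beta)=0 .
\]
By \eqref{eq:hopf}, $z$ vanishes there, and so $eU_1$ is constant there. If $e=\Delta$, this contradicts the strict monotonicity of $U_1$ on $B_1$. If $e=\Delta x$, it contradicts $(eU_1)'(\beta)=\Delta K_->0$, where we used $U_1'(\beta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
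The optimal thresholds come from \eqref{eq:ODE} with $f_1=f_2=h^\theta$, where $\theta$ is the fixed point of $\Phi$. Here $e(x)=(\delta_1-\delta_2)x$. Suppose that \eqref{eq:order} fails. The reflection $x\mapsto-x$ preserves the form of the model and exchanges the two entries of each maximum. We may therefore assume that the right-hand side of \eqref{eq:order} equals $K_-\beta_2$. Then $\beta_1\le\beta_2$. For $x\in B_1$,
\[
xU_1(x)\le\max\{K_-x,-K_+x\}\le\max\{K_-\beta_1,-K_+\alpha_1\}\le K_-\beta_2 .
\]
Lemma~\ref{lem:compare} now gives $\beta_1>\beta_2$, a contradiction. This proves \eqref{eq:order}, which excludes $B_1\subseteq B_2$. If $\alpha_1\ge0$, the left-hand side of \eqref{eq:order} is $K_-\beta_1$, so $\beta_1>\beta_2$.

For the examples take $\rho=0$, $\psi=\varphi$ and $K_+=K_-$. Then $F(p)=\ip{\varphi(x-\bar\theta)^2}p$.

(a) Let $\bar\theta=0$. By symmetry and uniqueness, $\alpha_i=-\beta_i$. Then \eqref{eq:order} gives $\beta_1>\beta_2$ and $\alpha_1<\alpha_2$.

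(b) Fix $d_1>d_2>0$ and let $\delta_i=d_i/\bar\theta$ with $\bar\theta\to\infty$. In the variable $y=x-\bar\theta$, the cost is $\varphi y^2$ and the drifts are $-d_i(1+y/\bar\theta)$. The bounds in Step 1 of Appendix~\ref{app:frozen} are uniform in $\bar\theta\ge1$. So, along a subsequence, the constants $\kappa$ constructed there converge, and the functions $V_i$, $U_i$ and $H_i$ converge locally uniformly. The limit solves \eqref{eq:ODE} with the constant drifts $-d_i$. The limiting $H_i$ is positive inside its band and negative outside, so the thresholds converge as well.

In the limiting problem $e=d_1-d_2$ is a positive constant. Thus \eqref{eq:hyp} holds and $\beta_1>\beta_2$. After the reflection $y\mapsto-y$ and an exchange of the two labels, we again have $e=d_1-d_2$, and Lemma~\ref{lem:compare} gives $-\alpha_2>-\alpha_1$. Both strict inequalities persist for large $\bar\theta$ in the subsequence.

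(c) Replace $\bar\theta$ by $-\bar\theta$ in an example of type (b), keeping the same $\delta_i$.
\end{proof}

\end{document}
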